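# Brane parity order throughout the Mott and superfluid phases of lattice bosons at large filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The brane parity of two-dimensional lattice bosons is expected to obey a perimeter law in the Mott insulator and to decay as $e^{-cL\ln L}$ in the superfluid. We prove both laws for the ground state of the Bose-Hubbard model in its large-filling (quantum rotor) limit, on the square, triangular, kagome and Lieb lattices. No small parameter is needed: any nonzero gap implies the first law, and the second holds at every coupling above the onset of condensation. The underlying two-sided bounds hold for every finite region of every connected graph of bounded degree. They show that the $L$th root of the integer parity and the fractional parity at angle $\pi/\sqrt L$ are true order parameters. The fast decay in the superfluid persists in arbitrary trapping potentials.

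## I. Introduction

A Mott insulator (MI) of bosons breaks no symmetry, so no local order parameter identifies it. Its number fluctuations are bound particle-hole pairs, which change the particle number of a region only at its boundary. In one dimension this produces a parity string with a nonzero limit [1,2]. In two dimensions the brane parity $O_P$ of an $L\times L$ window vanishes on both sides of the transition, and only its rate of decay separates the MI from the superfluid (SF). Rath et al. [3] predicted $-\ln O_P\sim L$ in the MI and $-\ln O_P\sim L\ln L$ in the SF, using perturbation theory, a Gaussian approximation and duality. A fractional parity was later proposed as an order parameter with a nonzero limit [4,5].

Wei et al. [6] measured $O_P$ on $4\times4$ windows in several lattices and found that it serves as a proxy for an order parameter. They could not resolve the SF law. Hur et al. [7] reached $12\times12$ windows with error correction, confirmed the perimeter law and estimated the fractional parity. Quantum Monte Carlo simulations and effective theories support the same picture [8,9]. All this evidence rests on finite windows or approximations. Rigorous expansions [10,11] apply only deep inside a phase, and we know of no published proof of either law up to the phase boundary.

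Here, we prove both laws up to the respective phase boundaries, at zero temperature and in the large-filling limit on which Ref. [3] bases its duality analysis. The main step is a correlation inequality that converts phase coherence into a lower bound on the cost of a vortex line. The unit filling used in the experiments is not covered.

## II. Lattice model

Consider an infinite connected graph with degrees at most $z$. On a finite connected set $\Lambda$, the Bose-Hubbard model at large integer filling $\bar n$ becomes

$$
H_\Lambda=\frac U2\sum_{x}n_x^2-K\sum_{\langle x,y\rangle}\cos(\phi_x-\phi_y). \tag{1}
$$

Here $n_x=-i\partial/\partial\phi_x$ is the deviation from $\bar n$, and $K=2J\bar n$ for hopping $J$. We write $\kappa=K/U>0$. The ground state $\psi(\phi)$ is unique and positive, with energy $E$.

For a finite region $A$, let $N_A=\sum_{x\in A}n_x$, and let $|\partial A|$ be the number of bonds leaving $A$. We study

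$$
O_\Lambda(\theta)=\langle\psi|e^{i\theta N_A}|\psi\rangle>0,\qquad
O(\theta)=\lim_{\Lambda}O_\Lambda(\theta),\qquad F=-\ln O .
$$

The integer brane parity is $O_P=O(\pi)$. Strengthening or adding a bond can only lower $O_\Lambda$ (Appendix A2). Hence the limit exists and $O$ is nonincreasing in $\kappa$.

We call the system *gapped* if its gap at fixed particle number stays above some $\Delta>0$ along a sequence of volumes exhausting the graph. Let $\kappa_M$ be the supremum of the gapped couplings.

Phase coherence is measured by

$$
G(x,\tau;y,\tau')=\lim_\Lambda\langle\psi|e^{i\phi_x}e^{-|\tau-\tau'|(H_\Lambda-E)}e^{-i\phi_y}|\psi\rangle .
$$

Let $g(\kappa)$ be its infimum over all arguments, and $g_0(\kappa)$ its infimum at equal times. On a periodic lattice, $g_0>0$ is the usual criterion of off-diagonal long-range order. Both functions are nondecreasing, and $g_0^3\le g\le g_0$ (Appendix B4). The onset of condensation is $\kappa_S=\inf\{\kappa:g_0>0\}$.

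## III. Number fluctuations

The Gaussian approximation of Refs. [3,5] turns out to be a bound at every coupling.

**Theorem 1.** *For all $\kappa$, $\theta$ and $A\subset\Lambda$,*

$$
O_\Lambda(\theta)\ge e^{-\theta^2\langle N_A^2\rangle/2}. \tag{2}
$$

*If the system is gapped, then*

$$
F\le\frac{K}{4\Delta}\,\theta^2|\partial A| . \tag{3}
$$

*At every coupling, $F\ge(2p/z)\sin^2(\theta/2)\,|\partial A|$, where $p(\kappa)>0$ is the ground-state probability of $(n_x,n_y)=(1,-1)$ on an isolated bond.*

By monotonicity, the perimeter law therefore holds for all $\kappa<\kappa_M$. The proof is in Appendix B1. Equation (2) is the rotor analogue of inequalities known for Coulomb gases and lattice Gaussians [12,13].

## IV. Phase coherence

Let $(\mathcal Lf)(x)=\sum_{y\sim x}[f(x)-f(y)]$ be the graph Laplacian and $1_A$ the indicator function of $A$. Define

$$
\mathcal P(A)=\langle1_A,\mathcal L^{1/2}1_A\rangle,\qquad
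\gamma(\kappa)=\int_0^1 g(t^2\kappa)^4\,dt .
$$

Note that $\gamma>0$ exactly when $\kappa>\kappa_S$. Our main result is the following.

**Theorem 2.** *For all $\kappa$, $\theta$ and finite $A$,*

$$
\gamma(\kappa)\sin^2\!\frac\theta2\,\sqrt\kappa\,\mathcal P(A)\;\le\;F\;\le\;\frac{\theta^2}{4}\sqrt\kappa\,\mathcal P(A). \tag{4}
$$

The right side is the spin-wave value. The theorem thus says that, throughout the condensed phase, spin-wave theory gives $F$ up to a factor that is independent of the size and shape of the region.

In imaginary time, $e^{i\theta N_A}$ inserts a vortex line of strength $\theta$ along the boundary of $A$. We show that along any closed path around this line, the square roots of the local energy costs add up to at least a fixed multiple of $g^2|\sin(\theta/2)|$ (Appendix A3). Combining all such paths gives Eq. (4) (Appendices B2 and B3). The path inequality is a U(1) counterpart of an inequality of Lebowitz, which was used to bound the Ising surface tension from below by the magnetization [14].

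The upper bound on the parity does not require a homogeneous system.

**Theorem 3.** *Add an arbitrary potential $-U\sum_x\nu_xn_x$ to Eq. (1), and fix any total particle number. In the resulting ground state, $|\langle e^{i\theta N_A}\rangle|\le O_\Lambda(\theta)$.*

The proof is in Appendix B5.

## V. Brane parity

We place the four lattices on $\mathbb Z^2$, following the site-blocking scheme of Ref. [6]. The triangular lattice is the square lattice with added bonds along $(1,1)$. Removing the sites with two odd coordinates turns the square lattice into the Lieb lattice, and the triangular lattice into the kagome lattice. The window $A_L$ consists of the sites in $\{1,\dots,L\}^2$. Appendix C1 shows that

$$
\mathcal P(A_L)=\Big[\frac{4\sigma}{\pi}+o(1)\Big]L\ln L, \tag{5}
$$

with $\sigma=1,\ \sqrt2,\ \sqrt3/2,\ \sqrt{3/8}$ for the square, triangular, kagome and Lieb lattice, respectively.

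**Theorem 4.** *On each of the four lattices, $0<\kappa_M\le\kappa_S<\infty$. For $|\theta|\le\pi$ and large $L$,*

$$
\begin{aligned}
c\,\theta^2L&\le F\le C\,\theta^2L &&\text{if }\kappa<\kappa_M,\\
c\,\theta^2L\ln L&\le F\le C\,\theta^2L\ln L&&\text{if }\kappa>\kappa_S,
\end{aligned}\tag{6}
$$

*where $c,C>0$ depend only on $\kappa$ and the lattice. Moreover, $\gamma\to1$ as $\kappa\to\infty$.*

Equation (6) follows from Theorems 1 and 2, Eq. (5), and $|\sin(\theta/2)|\ge|\theta|/\pi$. Its two lines exclude each other, so $\kappa_M\le\kappa_S$. The remaining claims are proved in Appendix C2.

Two order parameters follow. First, $O_P^{1/L}$ stays bounded away from zero in the MI and tends to zero as a power of $L$ in the SF. It needs only parity-resolved images.

Second, consider the fractional parity at $\theta=\pi L^{-\alpha}$. For $\alpha=1/2$ it stays bounded away from zero in the MI. In the SF it lies between $L^{-\pi\sigma\sqrt\kappa+o(1)}$ and $L^{-\gamma\pi\sigma\sqrt\kappa+o(1)}$. For square windows no other exponent works, since in both phases the limit is $0$ for $0\le\alpha<1/2$ and $1$ for $\alpha>1/2$.

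The bounds also constrain the dependence on geometry. At equal $\kappa$, monotonicity orders the parities as Lieb $\ge$ square $\ge$ triangular, and as Lieb $\ge$ kagome $\ge$ triangular. At equal $\bar z\kappa$, where $\bar z$ is the mean coordination number, the Lieb coefficient $\sigma\sqrt\kappa$ is $3/4$ of the square one. Since $\gamma\to1$, the fractional parities of these two lattices do not collapse at large $\kappa$, and the Lieb value is the higher one. The deviation reported in Ref. [6] has the same sign, although a $4\times4$ window near the transition lies outside this asymptotic regime.

## VI. Conclusion

At large filling, the brane parity obeys a perimeter law in the whole gapped phase and an $L\ln L$ law above the onset of condensation. Its change of behavior is therefore confined to $[\kappa_M,\kappa_S]$. This interval is generally believed to be a single point, but we have not proved that. Finite filling also remains open, because the duplicate-variable inequalities used here rely on the rotor form of the Hamiltonian.

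## Appendix A: Correlation inequalities

### 1. Path integral

Fix $\Lambda$, a time step $\epsilon$ and $T=M\epsilon$. Consider the classical XY model on the vertices $(x,j)$, with $x\in\Lambda$ and $|j|\le M$. Time-like edges have coupling $\beta_e=1/(\epsilon U)$. Every layer $j\ne0$ has spatial edges with $\beta_e=\epsilon K$.

For an oriented edge $e=(v,w)$, write $\nabla_e\phi=\phi_w-\phi_v$. For a real gauge field $a_e$, odd under reversal of $e$, let

$$
Z(a)=\int d\phi\,\exp\sum_e\beta_e\cos(\nabla_e\phi-a_e),
$$

and denote the corresponding average by $\langle\cdot\rangle_a$. The *twist* is the field with $a_e=\theta$ on the edges $(x,0)\to(x,1)$ for $x\in A$, and $a_e=0$ elsewhere.

A normalized time step with coupling $\beta=1/(\epsilon U)$ has norm one. It multiplies $e^{in\phi}$ by

$$
I_n(\beta)/I_0(\beta)=1-\epsilon Un^2/2+O(\epsilon^2).
$$

By Chernoff's product formula, the transfer operators converge strongly to $e^{-\tau H_\Lambda}$ as $\epsilon\to0$, up to a constant factor. For the twist, $Z(a)/Z(0)$ thus tends to the expectation of $e^{i\theta N_A}$ in the state $e^{-TH_\Lambda}1$. As $T\to\infty$ this becomes $O_\Lambda(\theta)$.

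Likewise, $G(v,w)=\langle\cos(\phi_v-\phi_w)\rangle_0$ tends to the function $G$ of Sec. II. We always take $\epsilon\to0$, then $T\to\infty$, then the infinite-volume limit.

### 2. Duplicate variables

The identities here and in Appendix A3 hold on any finite graph. Following Ginibre [15], take independent copies $\phi$ and $\phi'$ with gauge fields $b$ and $a$. Substitute $\phi=\xi-\eta$ and $\phi'=\xi+\eta$. This map is a surjective homomorphism of tori, so it preserves the uniform measure. On each edge,

$$
\cos(\nabla\phi-b)+\cos(\nabla\phi'-a)=2\cos\!\Big(\nabla\xi-\frac{a+b}2\Big)\cos\!\Big(\nabla\eta-\frac{a-b}2\Big).
$$

For nonnegative integers $k=(k_e)$, set

$$
w_k=\prod_e\frac{(2\beta_e)^{k_e}}{k_e!},\qquad
X_k[f;c]=\int d\xi\,f(\xi)\prod_e\cos^{k_e}(\nabla_e\xi-c_e).
$$

Expanding the exponential gives

$$
Z(a)Z(b)=\sum_kw_k\,X_k\Big[1;\frac{a+b}2\Big]X_k\Big[1;\frac{a-b}2\Big]. \tag{A1}
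$$

For $b=0$, the expectation of $f(\xi)h(\eta)$ in the doubled system is

$$
(f,h)=\frac{1}{Z(a)Z(0)}\sum_kw_k\,X_k[f;a/2]\,X_k[h;a/2].
$$

Hence $(f,\bar f)\ge0$ and $|(f,h)|^2\le(f,\bar f)(h,\bar h)$.

Let $q$ be an integer vector, $\omega$ a real number, and $f(\xi)=\sin(q\cdot\xi-\omega/2)$. The product-to-sum formula gives

$$
\langle\cos q\cdot\phi\rangle_0-\langle\cos(q\cdot\phi-\omega)\rangle_a=2(f,f)\ge0 . \tag{A2}
$$

Optimizing over $\omega$ yields the inequality of Messager, Miracle-Solé and Pfister [16],

$$
|\langle e^{iq\cdot\phi}\rangle_a|\le\langle\cos q\cdot\phi\rangle_0 . \tag{A3}
$$

Applied to a single edge, Eq. (A2) gives

$$
\delta_e:=\frac{\partial}{\partial\beta_e}\ln\frac{Z(0)}{Z(a)}
=\langle\cos\nabla_e\phi\rangle_0-\langle\cos(\nabla_e\phi-a_e)\rangle_a\ge0 . \tag{A4}
$$

This is the monotonicity stated in Sec. II.

We also use two standard consequences of Ref. [15]. The function $G$ is nondecreasing in every coupling, and

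$$
G(u,w)\ge G(u,v)\,G(v,w). \tag{A5}
$$

For Eq. (A5), fix $\phi_v=0$. Ginibre's inequality gives $\langle\cos\phi_u\cos\phi_w\rangle\ge G(u,v)G(v,w)$. Also $\langle\sin\phi_u\sin\phi_w\rangle\ge0$, because given all cosines the signs of the sines form an Ising ferromagnet.

### 3. Loop inequality

**Lemma.** *Let $\Gamma$ be a closed path through a vertex $o$, with flux $\sum_{e\in\Gamma}a_e=\pm\theta$. If $G(o,v)\ge g_*>0$ for all $v$ on $\Gamma$, then*

$$
\sum_{e\in\Gamma}\sqrt{2\delta_e}\;\ge\;2g_*^2\,|\sin(\theta/2)| . \tag{A6}
$$

*Proof.* Define $R(v)=\langle e^{i(\phi_v-\phi_o)}\rangle_a/G(o,v)$, so that $R(o)=1$. For an edge $e=(v,w)$ of $\Gamma$, take

$$
f(\xi)=\sin(\xi_w-\xi_v-a_e/2),\qquad
h(\eta)=e^{i(\eta_w+\eta_v-2\eta_o-a_e/2)} .
$$

Since $2\eta_o=\phi'_o-\phi_o$, we have

$$
2i\,f(\xi)h(\eta)=e^{-ia_e}e^{i(\phi'_w-\phi'_o)}e^{-i(\phi_v-\phi_o)}-e^{i(\phi'_v-\phi'_o)}e^{-i(\phi_w-\phi_o)} .
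$$

The two copies are independent, so

$$
2i\,(f,h)=G(o,v)\,G(o,w)\,\big[e^{-ia_e}R(w)-R(v)\big].
$$

By Eq. (A2), $(f,f)=\delta_e/2$. Since $|h|=1$, we have $(h,\bar h)\le1$. The Cauchy-Schwarz inequality now gives

$$
|e^{-ia_e}R(w)-R(v)|\le\sqrt{2\delta_e}/g_*^2 .
$$

Multiply each difference by the phase accumulated from $o$ to $v$, and sum along $\Gamma$. The sum telescopes to $e^{\mp i\theta}-1$, which has modulus $2|\sin(\theta/2)|$. ∎

## Appendix B: Bounds on the parity

### 1. Perimeter law

Set $b=a$ in Eq. (A1) and apply Cauchy-Schwarz. Equation (A1) also gives $\sum_kw_kX_k[1;a]^2=Z(2a)Z(0)$ and $\sum_kw_kX_k[1;0]^2=Z(0)^2$. Therefore

$$
Z(a)^4\le Z(2a)Z(0)^3,\qquad\text{and so}\qquad O_\Lambda(2\theta)\ge O_\Lambda(\theta)^4 .
$$

Iterating, $O_\Lambda(\theta)\ge O_\Lambda(2^{-k}\theta)^{4^k}$. Because $\psi$ is real, $\langle N_A\rangle=0$, and the right side tends to $e^{-\theta^2\langle N_A^2\rangle/2}$. This proves Eq. (2).

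The vector $N_A\psi$ is orthogonal to $\psi$ and has the same particle number. With a gap,

$$
\Delta\langle N_A^2\rangle\le\tfrac12\langle[N_A,[H_\Lambda,N_A]]\rangle
=\frac K2\sum_{\langle x,y\rangle\in\partial A}\langle\cos(\phi_x-\phi_y)\rangle\le\frac K2|\partial A| .
$$

Together with Eq. (2), this proves Eq. (3).

For the opposite bound, greedily choose at least $|\partial A|/2z$ boundary bonds with no common sites. Deleting all other bonds raises $O$, by Eq. (A4). Each remaining bond contributes a factor at most $1-2p(1-\cos\theta)\le e^{-4p\sin^2(\theta/2)}$. Here $p>0$ by the Perron-Frobenius theorem in the number basis. This completes the proof of Theorem 1.

### 2. Spin-wave bound

Take a space-time window $W=\Lambda_0\times\{-M_0,\dots,M_0\}$ with $A\subset\Lambda_0\subset\Lambda$. Let $W_+$ be its part with $j\ge0$, and define

$$
\mathcal E_W=\min\Big\{\sum_{e\subset W_+}\beta_e(\nabla_e\chi)^2:\ \chi(\cdot,0)=1_A\Big\}.
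$$

The problem separates in the eigenbasis of the Laplacian of $\Lambda_0$. Let $\epsilon\to0$ at fixed $T_0=M_0\epsilon$. A mode with eigenvalue $\mu$ and unit initial amplitude then contributes

$$
\min\int_0^{T_0}\Big(\frac{\dot\chi^2}{U}+K\mu\chi^2\Big)d\tau=\sqrt{\kappa\mu}\,\tanh\!\big(T_0\sqrt{KU\mu}\big).
$$

The finite-volume Laplacians are uniformly bounded and converge strongly to $\mathcal L$. Hence

$$
\mathcal E_W\to\sqrt\kappa\,\mathcal P(A) \tag{B1}
$$

as first $T_0$ and then $\Lambda_0$ grow.

Now let $W$ be the whole system and $\chi$ the minimizer. Define $\zeta(x,j)=\frac\theta2\chi(x,j)$ for $j\ge1$, and $\zeta(x,j)=-\frac\theta2\chi(x,|j|)$ for $j\le0$. The field $a'=a-\nabla\zeta$ is gauge equivalent to the twist. On every edge it equals $\pm\theta/2$ times the gradient of $\chi$ on that edge or its mirror image. Thus $\sum_e\beta_ea_e'^2=\theta^2\mathcal E_W/2$.

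Jensen's inequality and $\langle\sin\nabla_e\phi\rangle_0=0$ give

$$
\ln\frac{Z(0)}{Z(a)}\le\sum_e\beta_e\langle\cos\nabla_e\phi\rangle_0\,(1-\cos a'_e)\le\frac{\theta^2}{4}\mathcal E_W .
$$

With Eq. (B1), this is the upper bound in Eq. (4).

### 3. Coherence bound

Multiply all couplings by $t\in[0,1]$. This replaces $(K,U)$ by $(tK,U/t)$, and hence $\kappa$ by $t^2\kappa$. At $t=0$ we have $Z(a)=Z(0)$, so Eq. (A4) gives

$$
\ln\frac{Z(0)}{Z(a)}\bigg|_{t=1}=\int_0^1dt\sum_e\beta_e\,\delta_e(t). \tag{B2}
$$

Fix $t>0$ and a window $W$, and let $g_W(t)$ be the minimum of $G$ over pairs of vertices in $W$. Assign to each edge $e\subset W_+$ the length

$$
\ell_e=\sqrt{2\delta_e}+\sqrt{2\delta_{\bar e}},
$$

where $\bar e$ is the mirror image of $e$ under $j\to-j$.

Consider any path in $W_+$ from $A\times\{0\}$ to $(\Lambda_0\setminus A)\times\{0\}$. It contains a subpath between these two sets that meets layer $0$ only at its ends. This subpath and its mirror image form a closed path containing exactly one twisted edge. By Eq. (A6), the original path therefore has $\ell$-length at least

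$$
\ell_0=2g_W(t)^2|\sin(\theta/2)| .
$$

We may assume $\ell_0>0$, since otherwise Eq. (B3) below is trivial. Let $d(v)$ be the $\ell$-distance from $v$ to $(\Lambda_0\setminus A)\times\{0\}$, and put $\chi=\min(1,d/\ell_0)$. This is the usual extremal-length construction. We have $\chi(\cdot,0)=1_A$ and $|\nabla_e\chi|\le\ell_e/\ell_0$. Using $\ell_e^2\le4(\delta_e+\delta_{\bar e})$,

$$
\ell_0^2\,\mathcal E_W\le\sum_{e\subset W_+}\beta_e\ell_e^2\le4\sum_e\beta_e\delta_e(t). \tag{B3}
$$

Inserting this into Eq. (B2) yields

$$
\ln\frac{Z(0)}{Z(a)}\ge\sin^2(\theta/2)\,\mathcal E_W\int_0^1g_W(t)^4\,dt .
$$

Take the limits of Appendix A1 at fixed $\Lambda_0$ and $T_0$. In this limit $\liminf g_W(t)\ge g(t^2\kappa)$. To see this, note that $G$ converges on any finite grid of times. Between grid points $s$ apart, $G$ is at least its value on an isolated world line, which tends to $e^{-Us/2t}$. Equation (A5) and refinement of the grid give the claim.

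Fatou's lemma and then Eq. (B1) give the lower bound in Eq. (4). This completes the proof of Theorem 2.

### 4. Coherence in imaginary time

For a set $S$ of $N$ sites, let $B=N^{-1}\sum_{x\in S}e^{-i\phi_x}$. Integration by parts gives

$$
\langle B\psi|H_\Lambda-E|B\psi\rangle=\frac U2\int|\nabla B|^2\psi^2=\frac U{2N}.
$$

Since $e^{-u}\ge1-u$, the average of $G(x,\tau;y,0)$ over $x,y\in S$ is at least $g_0-\tau U/2N$. Letting $N\to\infty$ shows that $\sup_{x',y'}G(x',\tau;y',0)\ge g_0$.

Join arbitrary sites $x,y$ to $x',y'$ at equal times and apply Eq. (A5) twice. This gives $g\ge g_0^3$.

### 5. On-site potentials

To include the potential, let a time step at site $x$ multiply $e^{in\phi}$ by $e^{\epsilon U\nu_xn}I_n(\beta)/I_0(\beta)$. This sequence is log-concave in $n$, so its maximum stays at bounded $n$ and equals $1+O(\epsilon)$. Chernoff's formula therefore applies again.

With $s=\epsilon U|\nu_x|$, the corresponding edge weight is

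$$
\exp\!\big[\beta e^{-s}\cos(\nabla\phi-a)\big]\;\exp\!\big[\beta\sinh s\;e^{\pm i(\nabla\phi-a)}\big].
$$

At times $\pm T$ use a number eigenstate with the required total. By Perron-Frobenius it overlaps the ground state of that sector.

Expand the second factor on every time-like edge. The twisted partition function becomes

$$
Z_\nu(a)=Z'(a)\sum_m c_m\,e^{i\omega_m(a)}\langle e^{iq_m\cdot\phi}\rangle'_a .
$$

The prime denotes the XY model with time-like couplings $\beta e^{-s}$. The $q_m$ are integer vectors, the $c_m\ge0$ do not depend on $a$, and the phases satisfy $\omega_m(0)=0$. Applying Eq. (A3) term by term gives

$$
\frac{|Z_\nu(a)|}{Z_\nu(0)}\le\frac{Z'(a)}{Z'(0)} .
$$

Since $s\to0$ with $\epsilon$, the right side tends to $O_\Lambda(\theta)$. This proves Theorem 3.

## Appendix C: Lattice properties

### 1. Square windows

We use

$$
\mathcal P(A)=\frac1{2\sqrt\pi}\int_0^\infty Q(s)\,s^{-3/2}ds,\qquad
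Q(s)=\sum_{x\in A}\Pr\nolimits_x(X_s\notin A),
$$

where $X_s$ is the random walk with generator $-\mathcal L$.

On all four lattices, the bonds at each site come in opposite pairs. Each coordinate of $X_s$ is therefore a martingale with bounded jumps. By the martingale central limit theorem, its displacement is asymptotically normal with variance $2Ds$. Here $2D$ is the average of $\sum_{y\sim x}(y_1-x_1)^2$ over the sites of a unit cell. With $\rho$ the density of sites:

| Lattice | square | triangular | kagome | Lieb |
|---|---|---|---|---|
| $\rho$ | $1$ | $1$ | $3/4$ | $3/4$ |
| $D$ | $1$ | $2$ | $4/3$ | $2/3$ |

By Chebyshev's inequality, a walk starting at distance $d$ from a side of $A_L$ ends beyond that side with probability at most $\min(1,Cs/d^2)$. Summing over starting points gives

$$
Q(s)\le C\min(Ls,\,L\sqrt s,\,L^2).
$$

For $1\ll s\ll L^2$, the same tail bound justifies summing the normal approximation over $d$. Each side contributes $\rho L\sqrt{Ds/\pi}\,[1+o(1)]$. Walks ending beyond two sides contribute $O\big(s\ln(L^2/s)\big)=o(L\sqrt s)$.

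For fixed large $r$, times outside $[r,L^2/r]$ contribute $O(L\ln r)$ to $\mathcal P$. Integrating over the remaining times, and letting $L\to\infty$ and then $r\to\infty$, gives Eq. (5) with $\sigma=\rho\sqrt D$.

### 2. Existence of both phases

For small $\kappa$ we use the stability theorem of Ref. [10]. It concerns sums of possibly unbounded on-site Hamiltonians on $\mathbb Z^d$ with unique, uniformly gapped ground states. Under a finite-range perturbation of sufficiently small local norm, the gap stays open uniformly in the volume. Grouping sites into $2\times2$ cells puts all four lattices in this form, so $\kappa_M>0$.

For large $\kappa$ we adapt the path-averaging argument of Refs. [17,18] to continuous time.

*Decoupling.* Cut time into blocks of length $T_1=(KU)^{-1/2}$, and call the vertices at the block boundaries *terminals*. Within each block, split every world line into seven copies with time-like coupling $\beta/7$. One copy joins the two terminals. Each other copy is attached only to the earlier terminal and carries at most one spatial bond.

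Splitting removes infinite couplings, so it lowers $G$. The result is a network of two-terminal links that share only terminals. Each link $e$ gives an even, positive weight $W_e$ for the phase difference of its terminals. Let $\lambda_e$ be the mean cosine under $W_e$, and let $\lambda=\min_e\lambda_e$.

*Strength of the links.* As $\epsilon\to0$, a time-like link has $\lambda_e=\exp(-7/2\sqrt\kappa)$. In a spatial link, the relative phase is

$$
\varphi(s)=\varphi_0+\sqrt{14}\,\kappa^{-1/4}B_s,\qquad0\le s\le1,
$$

with $\varphi_0$ uniform and $B_s$ a Brownian motion. It is weighted by $\exp[-\sqrt\kappa\int_0^1(1-\cos\varphi)\,ds]$.

Restricting to $|\varphi_0|\le\kappa^{-1/4}$ and using Jensen's inequality bounds the total weight below by $c\kappa^{-1/4}$. If $|\varphi_0|>u$, then either $\varphi$ moves by $u/2$ or it stays at least $u/2$ from zero. This event therefore has weight at most $Ce^{-cu^2\sqrt\kappa}$. Hence $\lambda\to1$ as $\kappa\to\infty$.

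*Random paths.* The terminals with two even spatial coordinates form a copy of $\mathbb Z^3$, in which each edge consists of at most two links. Benjamini, Pemantle and Peres [19] constructed a random infinite path in $\mathbb Z^3$ whose steps all point in positive coordinate directions. The number $I$ of edges shared by two independent samples obeys $\Pr(I\ge k)\le Ce^{-ck}$.

Such a path almost surely reaches every plane $x_1=n>0$. Otherwise it would yield a finite-energy flow to infinity in a slab, and slabs are recurrent. Stop the path when it first reaches this plane and continue with its mirror image. This gives a random path $\Gamma$ from $v=0$ to $w=(2n,0,0)$, and two samples share at most $4I$ links. Restricting to finitely many paths of total probability close to one lets us work in finite volume.

*Averaging.* Draw uniform terminal phases $\phi$, and set $a_e=\nabla_e\phi+\vartheta_e$ with independent $\vartheta_e$ of density proportional to $W_e$. Given $a$, the law of $\phi$ is $\langle\cdot\rangle_a$. Define

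$$
Y=\mathbb E_\Gamma\prod_{e\in\Gamma}\frac{e^{ia_e}}{\lambda_e}.
$$

Independence of the $\vartheta_e$ gives $\mathbb E[Ye^{-i(\phi_w-\phi_v)}]=1$. In $\mathbb E|Y|^2$, unshared links contribute $1$ and shared links contribute at most $\lambda^{-2}$ in modulus. Conditioning on $a$ and using Eq. (A3),

$$
1=\mathbb E\big[Y\langle e^{-i(\phi_w-\phi_v)}\rangle_a\big]\le G(v,w)\,\big(\mathbb E\,\lambda^{-8I}\big)^{1/2}.
$$

As $\lambda\to1$, the last factor tends to $1$ independently of $n$.

Any two sites are joined by at most two such displacements along the spatial axes and a bounded number of single bonds. Across each bond $G\ge\lambda$. Equation (A5) therefore gives $g_0\to1$. Consequently $\kappa_S<\infty$, $g\to1$ and $\gamma\to1$, which completes the proof of Theorem 4.
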